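# An LYM inequality for syzygies: the multiplicity bound beyond the top-dimensional components

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiplicity upper bound $e\le M_1\cdots M_c/c!$ was proved by Goff for three-dimensional simplicial complexes and by Boij and Söderberg in general. We strengthen the general theorem in two ways. First, it is the leading term of an inequality that counts components of every codimension, including embedded ones. This inequality also contains the Bayer–Mumford bound on arithmetic degrees and the LYM inequality for antichains. Second, the multiplicity can be replaced by the length of any Artinian reduction, and in characteristic zero this holds degree by degree. Both results are strict improvements for every module that is not Cohen–Macaulay.

## 1. Known results and new results

Let $S=k[x_1,\dots,x_n]$ be standard graded, with homogeneous maximal ideal $\mathfrak m$. We assume $k$ is infinite. Betti numbers and arithmetic degrees are unchanged by field extension, so (4) and Corollary C below hold over every field.

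Throughout, $N\ne0$ is a finitely generated graded $S$-module generated in degree $0$. Its minimal free resolution is $F$, with $F_i=\bigoplus_jS(-j)^{\beta_{i,j}}$. Put
$$b=\dim_kN_0,\qquad \kappa=\operatorname{codim}N,\qquad p=\operatorname{pd}N,\qquad M_i=\max\{j:\beta_{i,j}\neq0\}.$$
We write $e(N)$ for the multiplicity, $H_N(z)$ for the Hilbert series, and $\ell$ for length. The *arithmetic degree in codimension $c$* is
$$a_c(N)=\sum_{P\in\operatorname{Ass}N,\ \operatorname{ht}P=c}\ell\big(H^0_{P}(N_P)\big)\,e(S/P).$$
Thus $a_\kappa(N)=e(N)$. For a Stanley–Reisner ring $k[\Delta]$, the number $a_c$ counts the facets of $\Delta$ with $n-c$ vertices.

### What was known

Herzog, Huneke and Srinivasan [HS] conjectured, for cyclic $N$, that
$$e(N)\le b\,\frac{M_1\cdots M_\kappa}{\kappa!}.\tag{1}$$
Novik and Swartz [NS] proved this for matroid complexes and complexes of dimension at most two. Goff [G] proved it for three-dimensional complexes and certain homology manifolds with many vertices. Eisenbud and Schreyer [ES] proved it for Cohen–Macaulay modules.

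The best general result I know of is that of Boij and Söderberg [BS]. They proved that (1) holds for every $N$, with equality if and only if $N$ is Cohen–Macaulay with a pure resolution. They also proved the coefficientwise bound
$$H_N(z)\le \frac{b\,\eta(z)}{(1-z)^{n-\kappa}},\qquad \eta(z)=\frac{1}{(1-z)^\kappa}\Big(1-\sum_{i=1}^\kappa z^{M_i}\prod_{\substack{1\le l\le\kappa\\ l\ne i}}\frac{M_l}{M_l-M_i}\Big).\tag{2}$$
Here $M_1<\dots<M_\kappa$ by [G, Lemma 2.1]. The polynomial $\eta$ is the normalized $h$-polynomial of a pure resolution with these shifts, and $\eta(1)=M_1\cdots M_\kappa/\kappa!$. Sharper bounds are known for special classes, such as Gorenstein algebras [EKS].

For components of higher codimension, Bayer and Mumford [BM, Proposition 3.6] proved that
$$a_c(S/I)\le\binom{r+c}{c},\qquad r=\operatorname{reg}S/I,\quad c<n.\tag{3}$$
Miyazaki and Vogel [MV] refined (3), using the Hilbert polynomial as additional input.

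### What is new

For $1\le c\le p$, define $D_c=(D_{c,1},\dots,D_{c,c})$ by
$$D_{c,c}=M_c,\qquad D_{c,i}=\max\{j<D_{c,i+1}:\beta_{i,j}\ne0\}\quad(1\le i<c).$$
These numbers exist and are positive because $F$ is minimal. Put $U_0=1$ and
$$U_c=\frac{D_{c,1}\cdots D_{c,c}}{c!}\le\frac{M_1\cdots M_c}{c!}.$$
If $M_1<\dots<M_c$, then $D_c=(M_1,\dots,M_c)$. In particular, (1) says that $e(N)/U_\kappa\le b$.

**Theorem A.** *For every $N$,*
$$\sum_{c=\kappa}^{p}\frac{c!\,a_c(N)}{M_1\cdots M_c}\ \le\ \sum_{c=\kappa}^{p}\frac{a_c(N)}{U_c}\ \le\ b.\tag{4}$$
*More strongly, the integers $s_c$ defined in Section 2 satisfy $s_c\ge a_c(N)$, $s_\kappa=e(N)$, $s_p\ge1$, and*
$$\sum_{c=\kappa}^{p}\frac{s_c}{U_c}\le b.\tag{5}$$
*If $N=S/I$, equality holds in (5) if and only if $N$ is Cohen–Macaulay with a pure resolution.*

Three known inequalities follow from (4).

* Keeping only the term $c=\kappa$ gives (1).
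* Since $U_c\le\binom{r+c}{c}$, we get $\sum_c a_c(S/I)/\binom{r+c}{c}\le1$. The bound (3) says only that each term is at most $1$.
* The shifts of a Stanley–Reisner ring are at most $n$, so $U_c\le\binom nc$. An antichain $\mathcal A$ of subsets of $[n]$ is the set of facets of a complex. Hence $\sum_{A\in\mathcal A}1/\binom n{|A|}\le1$, which is the Lubell–Yamamoto–Meshalkin (LYM) inequality.

**Theorem B.** *Let $\theta$ be any linear system of parameters of $N$.*

1. *In every characteristic, $\ell(N/\theta N)\le b\,M_1\cdots M_\kappa/\kappa!$.*
2. *In characteristic zero, $H_{N/\theta N}(z)\le b\,\eta(z)$ coefficientwise.*

Part 2 implies (2) in characteristic zero, because $H_N(z)\le H_{N/\theta N}(z)/(1-z)^{n-\kappa}$.

For Cohen–Macaulay modules, both theorems reduce to the known bounds. For every other module, $p>\kappa$ and $\ell(N/\theta N)>e(N)$. So (5) and Theorem B(1) are then strictly stronger than (1).

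In the setting of [G] we obtain the following, with no restriction on the dimension or the number of vertices.

**Corollary C.** *Let $\Delta$ be a $(d-1)$-dimensional simplicial complex on $[n]$, and let $N=k[\Delta]$. Let $\varphi_i$ be the number of facets with $i$ vertices, so that $\varphi_d=f_{d-1}$. Put $\tilde\beta_j=\dim_k\tilde H_j(\Delta;k)$. Then*
$$\frac{f_{d-1}}{U_{n-d}}+\sum_{i=n-p}^{d-1}\frac{\max(\varphi_i,\tilde\beta_{i-1})}{U_{n-i}}\le1,\tag{6}$$
*and $\varphi_i=\tilde\beta_{i-1}=0$ for $i<n-p$. If $\Delta$ is Buchsbaum, for example a homology manifold with or without boundary, then also*
$$f_{d-1}+\sum_{i=1}^{d-1}\binom{d-1}{i}\tilde\beta_{i-1}\le\frac{M_1\cdots M_{n-d}}{(n-d)!}.\tag{7}$$

Section 7 gives examples of sharpness.

### Method and credit

We substitute elementary symmetric polynomials for the variables and measure how much of a module is spanned by a box of monomials. The inequalities are proved without decomposing Betti tables.

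The line bundles on $(\mathbb P^1)^c$ and the homogeneous bundles used below come from the constructions of supernatural bundles in [ES], where the homogeneous construction is credited to Weyman. Pairing such bundles with non-exact complexes is an idea of Eisenbud and Erman [EE]. Chasing cohomology through a complex that is exact off a small set is familiar from [GLP].

## 2. The integers $s_c$

Let $S_c=k[x_1,\dots,x_c]=S/(x_{c+1},\dots,x_n)$. Write $\Gamma Q=H^0_{\mathfrak m}(Q)$ and $\overline Q=Q/\Gamma Q$. Define $S_c$-modules $N^{(c)}$ and integers $s_c$, for $0\le c\le n$, by
$$N^{(n)}=N,\qquad N^{(c-1)}=\overline{N^{(c)}}\big/x_c\overline{N^{(c)}},\qquad s_c=\ell(\Gamma N^{(c)}).$$
By prime avoidance, we can choose the coordinates $x_n,x_{n-1},\dots$ successively so that $x_c$ is a nonzerodivisor on $\overline{N^{(c)}}$ for each $c\geq1$. Theorem A holds for any such choice. For general coordinates, $\sum_c s_c$ is Gunston's smallest extended degree (see [NR]); we do not use this.

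**Lemma 2.1.** *We have $s_c\ge a_c(N)$ for all $c$. Moreover $s_\kappa=e(N)$, $s_p\ge1$, and $s_c=0$ unless $\kappa\le c\le p$.*

*Proof.* The first assertion is standard (compare [MV]). For a graded module $Q$, let $\alpha_r(Q)$ be the $r$-dimensional multiplicity of its largest submodule of dimension at most $r$. Then $a_c(N)=\alpha_{n-c}(N)$ and $s_c=\alpha_0(N^{(c)})$.

Let $r\ge1$, let $x$ be a linear nonzerodivisor on $\overline Q$, and let $T\subseteq\overline Q$ be the largest submodule of dimension at most $r$. If $xq\in T$, then $Sq\cong Sxq$ has dimension at most $r$, so $q\in T$. Hence $T/xT$ embeds in $\overline Q/x\overline Q$, and
$$\alpha_r(Q)=\alpha_r(\overline Q)\le\alpha_{r-1}(\overline Q/x\overline Q).$$
Iterating gives $a_c(N)\le s_c$.

While the dimension is positive, each step $N^{(c)}\mapsto N^{(c-1)}$ lowers it by one and preserves the multiplicity. So $N^{(\kappa)}$ has finite length $e(N)$, and $N^{(c)}=0$ for $c<\kappa$.

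While the depth is positive, each step lowers it by one. Since $\operatorname{depth}N=n-p$, we get $s_c=0$ for $c>p$ and $s_p\ge1$. ∎

**Lemma 2.2.** *The modules $H_i(F\otimes_SS_c)$ have finite length for $i>0$. The natural surjection $H_0(F\otimes_SS_c)\to N^{(c)}$ has kernel of finite length.*

*Proof.* We use descending induction on $c$; the case $c=n$ is clear. Assume the statement for $c$, and put $H_i=H_i(F\otimes S_c)$.

The surjection $H_0\to\overline{N^{(c)}}$ has kernel of finite length. Reducing modulo $x_c$ gives the second assertion for $c-1$. It also follows that $(0:_{H_0}x_c)$ has finite length. The exact sequences
$$0\to H_i/x_cH_i\to H_i(F\otimes S_{c-1})\to(0:_{H_{i-1}}x_c)(-1)\to0$$
now give the first assertion for $c-1$. ∎

## 3. A spanning theorem

**Lemma 3.1.** *Let $X$ be a smooth projective variety of dimension $c\ge1$. Let $\Omega\subset X$ be an affine open set and $o\in\Omega$ a closed point. Let $\mathcal G$ be a bounded complex of vector bundles in homological degrees $\ge0$, and let $\mathcal G'$ be a subcomplex. Assume:*

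* *(i) for $i>0$, the homology sheaf $\mathcal H_i(\mathcal G)|_\Omega$ is supported at $o$;*
* *(ii) each $\mathcal G'_i$ is a direct summand of $\mathcal G_i$, with equality for $i=0$ and for $i\ge c$;*
* *(iii) $H^i(X,\mathcal G'_i)=0$ for $1\le i\le c$.*

*Then the image of $H^0(X,\mathcal G_0)$ in $H:=H_0(\mathcal G(\Omega))$ contains every element of $H$ supported at $o$.*

*Proof.* Place $\mathcal G_i$ in cohomological degree $-i$. Write $\mathbb H$ for hypercohomology and $\mathbb H_o$ for hypercohomology with support in $o$. We show that three maps are surjective.

(a) *The map $\mathbb H^0_o(\mathcal G)\to H^0_o(H)$.* Consider the spectral sequence $H^q_o(\mathcal H_i(\mathcal G))\Rightarrow\mathbb H_o^{q-i}(\mathcal G)$. By (i), its terms with $q>0$ and $i>0$ vanish. So all differentials leaving $H^0_o(\mathcal H_0(\mathcal G))=H^0_o(H)$ are zero.

(b) *The map $\mathbb H^0_o(\mathcal G')\to\mathbb H^0_o(\mathcal G)$.* By (ii), $\mathcal G/\mathcal G'$ is a complex of vector bundles in homological degrees less than $c$. A vector bundle has depth $c$ at $o$, so $H^i_o(\mathcal G_i/\mathcal G'_i)=0$ for all $i$. Hence $\mathbb H^0_o(\mathcal G/\mathcal G')=0$.

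(c) *The map $H^0(X,\mathcal G_0)\to\mathbb H^0(X,\mathcal G')$.* By (iii) and $\dim X=c$, we have $H^i(X,\mathcal G'_i)=0$ for all $i\ge1$. So the quotient of $\mathcal G'$ by its subcomplex $\mathcal G'_0=\mathcal G_0$ has $\mathbb H^0=0$.

Now let $h\in H^0_o(H)$. By (a) and (b), it lifts to $\mathbb H^0_o(\mathcal G')$. Forgetting the support gives a class in $\mathbb H^0(X,\mathcal G')$ whose image in $\mathbb H^0(\Omega,\mathcal G)=H$ is $h$. By (c), this class comes from $H^0(X,\mathcal G_0)$. ∎

Make $R_c=k[t_1,\dots,t_c]$ an $S_c$-algebra by sending $x_j$ to the $j$-th elementary symmetric polynomial in $t_1,\dots,t_c$. In every characteristic, $R_c$ is free of rank $c!$ over $S_c$. The only common zero of the elementary symmetric polynomials is the origin.

For an $S_c$-module $Q$, put $Q^\sharp=Q\otimes_{S_c}R_c$. This functor is exact and multiplies $k$-dimension by $c!$.

For a vector $u=(u_1,\dots,u_c)$ of positive integers, define the *box*
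$$B(u)=\{f\in R_c:\deg_{t_i}f<u_i\text{ for all }i\}.$$
For a graded $S_c$-module $Q$ generated in degree $0$, put
$$V(Q;u)=\operatorname{im}\big(Q_0\otimes_kB(u)\to Q^\sharp\big).$$

**Proposition 3.2.** *Let $1\le c\le p$. Suppose that $G=F\otimes_SS_c$ has homology of finite length in positive homological degrees, and put $Q=H_0(G)$. Then $(\Gamma Q)^\sharp\subseteq V(Q;D_c)$.*

*Proof.* Fix homogeneous bases of the $G_i$. For $1\le i\le c$, let $G'_i$ be generated by the basis elements of degree at most $D_{c,i}$. For all other $i$, put $G'_i=G_i$. Note that $G'_c=G_c$.

By minimality, the differential of a basis element of degree at most $D_{c,i+1}$ involves only basis elements of smaller degree. These have degree at most $D_{c,i}$, by the definition of $D_{c,i}$. So $G'$ is a subcomplex.

Take $X=(\mathbb P^1)^c$, $\Omega=\operatorname{Spec}R_c$, and $o$ the origin. Let $Z_l$ be the divisor $t_l=\infty$, and put
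$$L_j=\mathcal O_X\Big(\sum_{l=1}^c(D_{c,l}-1-j)Z_l\Big).$$
A form of degree $j-j'$ in $S_c$ has degree at most $j-j'$ in each $t_l$, so multiplication by it maps $L_j$ to $L_{j'}$. Replacing each summand $S_c(-j)$ by $L_j$ therefore turns $G'\subseteq G$ into complexes $\mathcal G'\subseteq\mathcal G$ on $X$, with $\mathcal G(\Omega)=G^\sharp$. Condition (i) of Lemma 3.1 holds because $H_i(G^\sharp)=H_i(G)^\sharp$. Condition (ii) holds by construction.

For (iii), let $L_j$ be a summand of $\mathcal G'_i$, so that $j\le D_{c,i}$. The factor $\mathcal O_{\mathbb P^1}(D_{c,l}-1-j)$ has nonzero $H^1$ only if $D_{c,l}<j$, which forces $l<i$. So at most $i-1$ factors have nonzero $H^1$, and the Künneth formula gives $H^i(X,L_j)=0$.

Finally, $H^0(X,\mathcal G_0)=Q_0\otimes B(D_c)$, and $(\Gamma Q)^\sharp$ is supported at $o$. Lemma 3.1 gives the result. ∎

## 4. Densities and the proof of Theorem A

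For a finitely generated graded $S_c$-module $Q$ generated in degree $0$, define the *density*
$$\delta(Q;u)=\frac{\dim_kV(Q;u)}{u_1\cdots u_c}\le\dim_kQ_0.$$
When $c=0$, the vector $u$ is empty and the density is $\dim_kQ$. We let $D_0$ be the empty vector.

**Lemma 4.1.** *The density $\delta(Q;u)$ is nonincreasing in each $u_i$.*

*Proof.* Fix the other entries of $u$. Let $V_m=V(Q;u)$ with $u_i=m$, and let $V_0=0$. Then $V_m=V_1+t_iV_1+\dots+t_i^{m-1}V_1$. Multiplication by $t_i$ induces a surjection $V_m/V_{m-1}\to V_{m+1}/V_m$. So the increments of $\dim V_m$ are nonincreasing, and hence so is their average $(\dim V_m)/m$. ∎

**Lemma 4.2.** *Let $c\geq 1$, let $x_c$ be a nonzerodivisor on $Q$, and put $u'=(u_1,\dots,u_{c-1})$. Regard $Q/x_cQ$ as an $S_{c-1}$-module. Then*
$$\delta(Q;u)\ge\delta(Q/x_cQ;u').$$
*If equality holds, both sides equal $\dim_kQ_0$.*

*Proof.* By flatness, $x_c=t_1\cdots t_c$ is a nonzerodivisor on $Q^\sharp$. Hence so is every $t_i$.

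Put $t=t_c$. Setting $t=0$ kills $x_c$ and sends $x_1,\dots,x_{c-1}$ to the elementary symmetric polynomials in $t_1,\dots,t_{c-1}$. Therefore
$$Q^\sharp/tQ^\sharp=(Q/x_cQ)\otimes_{S_{c-1}}R_{c-1}.$$

Let $W$ be the image of $Q_0\otimes B(u')$ in $Q^\sharp$. Its image modulo $t$ is $V(Q/x_cQ;u')$. Call the dimension of this image $\rho$, and choose a subspace $W'\subseteq W$ mapping isomorphically onto it. The sum
$$W'+tW'+\dots+t^{u_c-2}W'+t^{u_c-1}W\subseteq V(Q;u)$$
is direct, as one sees by repeatedly reducing a relation modulo $t$ and cancelling $t$. Thus
$$\dim V(Q;u)\ge(u_c-1)\rho+\dim W\ge u_c\,\rho,$$
which is the required inequality.

Suppose equality holds. Then $\dim W=\rho$. So the maps from $Q_0\otimes B(u')$ to $Q^\sharp$ and to $Q^\sharp/tQ^\sharp$ have the same kernel $Y$. It remains to show that $Y=0$.

Let $f\in Y$ and $i<c$. The transposition $\sigma$ of $t_i$ and $t_c$ is $S_c$-linear, so it acts on $Q^\sharp$. Hence $\sigma f$ also maps to zero in $Q^\sharp$. Since $f$ does not involve $t_c$, we have $\sigma f\equiv f|_{t_i=0}$ modulo $t_c$. So $f|_{t_i=0}$ maps to zero in $Q^\sharp/tQ^\sharp$, and therefore lies in $Y$. As $t_i$ is a nonzerodivisor on $Q^\sharp$, the polynomial $(f-f|_{t_i=0})/t_i$ lies in $Y$ too.

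Repeating these two operations shows that every coefficient of $f$, an element of $Q_0$, lies in $Y$. The map $Q\to Q^\sharp$ is injective by faithful flatness, so all these coefficients vanish. ∎

**Proof of Theorem A.** By Lemma 2.1, it suffices to prove (5) and the statement about equality.

Fix $1\le c\le p$. By Lemma 2.2, Proposition 3.2 applies to $Q=H_0(F\otimes S_c)$. The surjection $Q\to N^{(c)}$ has kernel of finite length, so it maps $\Gamma Q$ onto $\Gamma N^{(c)}$. Consequently
$$(\Gamma N^{(c)})^\sharp\subseteq V(N^{(c)};D_c).$$
The left side has dimension $c!\,s_c$, and the quotient is $V(\overline{N^{(c)}};D_c)$. Dividing by $D_{c,1}\cdots D_{c,c}=c!\,U_c$ gives
$$\delta(N^{(c)};D_c)=\frac{s_c}{U_c}+\delta\big(\overline{N^{(c)}};D_c\big).\tag{8}$$

We have $D_{c,i}\le D_{c-1,i}$ for $1\le i<c$. Indeed, $D_{c,c-1}\le M_{c-1}=D_{c-1,c-1}$, and the other cases follow by descending induction on $i$. Lemmas 4.2 and 4.1 now give
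$$\delta\big(\overline{N^{(c)}};D_c\big)\ \ge\ \delta\big(N^{(c-1)};(D_{c,1},\dots,D_{c,c-1})\big)\ \ge\ \delta(N^{(c-1)};D_{c-1}).\tag{9}$$
Since $\delta(N^{(0)};D_0)=s_0$, combining (8) and (9) for $c=1,\dots,p$ yields
$$b\ \ge\ \delta(N^{(p)};D_p)\ \ge\ \sum_{c=0}^p\frac{s_c}{U_c}.$$
This proves (5).

Now let $b=1$ and suppose equality holds in (5). The case $p=0$ is trivial, so let $p\ge1$. Then $\delta(N^{(p)};D_p)=1$, and both inequalities in (9) are equalities for $c=p$. By Lemma 4.2 and (8),
$$1=\frac{s_p}{U_p}+\dim_k\big(\overline{N^{(p)}}\big)_0 .$$
Since $s_p>0$, the last term is zero. The module $\overline{N^{(p)}}$ is generated in degree $0$, so it vanishes. Hence $s_c=0$ for all $c<p$.

Because $s_\kappa>0$, this forces $\kappa=p$, so $N$ is Cohen–Macaulay. Equality in (5) is then equality in (1), and the resolution is pure by the equality statement of [BS]. Conversely, for a Cohen–Macaulay module with a pure resolution, (5) is (1) and equality holds. ∎

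## 5. Proof of Theorem B

If $\kappa=0$, then $N/\theta N=N_0$ and both parts are trivial. Assume $c:=\kappa\ge1$. Choose coordinates with $\theta=(x_{c+1},\dots,x_n)$; the conditions on the coordinates in Section 2 are not needed here.

Put $G=F\otimes_SS_c$ and $A=H_0(G)=N/\theta N$. Each $H_i(G)=\operatorname{Tor}_i^S(N,S/(\theta))$ has finite length, because $\theta$ is a system of parameters of $N$.

**Part 1.** Proposition 3.2 gives $A^\sharp=V(A;D_c)$. Comparing dimensions gives $c!\,\ell(A)\le b\,M_1\cdots M_c$.

**Part 2.** Let $\operatorname{char}k=0$. Take
$$X=\mathbb P^c=\operatorname{Proj}S_c[x_0],\qquad \Omega=\{x_0\ne0\}=\operatorname{Spec}S_c,$$
and let $o$ be the origin of $\Omega$. Let $\mathcal Q=\mathcal O^{c+1}/\mathcal O(-1)$ be the tautological quotient bundle. Let $E=\mathbb S_\lambda\mathcal Q$ be its Schur power for the partition
$$\lambda=(M_c-c,\ \dots,\ M_2-2,\ M_1-1).$$
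Bott's theorem ([W, §4.1]; see also [ES]) gives the following.

> If $j\in\{M_1,\dots,M_c\}$, all cohomology of $E(-j)$ vanishes. Otherwise, $E(-j)$ has cohomology only in degree $\#\{l:M_l<j\}$.

In particular, $H^i(X,E(-j))=0$ when $1\le i\le c$ and $j\le M_i$.

The group $\mathbb G_m$ acts on $X$ by scaling $x_1,\dots,x_c$, and $E$ is equivariant. On $\Omega$, the bundle $\mathcal Q$ is free on the images of the last $c$ basis vectors, which all have the same weight. Hence $E(\Omega)=W\otimes_kS_c$, where $W$ is a vector space of a single weight. Give $W$ degree $0$. The subspace $C=H^0(X,E)\subset W\otimes S_c$ is $\mathbb G_m$-stable, so it is graded.

Sheafify $G\otimes_kk[x_0]$ and tensor with $E$. Apply Lemma 3.1 to this complex, with $\mathcal G'=\mathcal G$. It shows that the degree-preserving map $A_0\otimes C\to W\otimes A$ is surjective. Therefore
$$\dim A_j\le b\,\frac{\dim C_j}{\dim W}\qquad\text{for all }j.\tag{10}$$

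It remains to identify the right side. By [ES, Theorem 0.1], there is an $S_c$-module $P\neq 0$ of finite length with a pure resolution of type $(0,M_1,\dots,M_c)$. The Herzog–Kühl formula for its Betti numbers [HK] says that $H_P(z)=(\dim P_0)\,\eta(z)$.

Apply the same sheaf construction to the resolution of $P$. The result resolves the sheaf supported at $o$ whose module of sections is $W\otimes P$. Its terms in positive homological degree are sums of bundles $E(-M_i)$, which have no cohomology. So $P_0\otimes C\to W\otimes P$ is an isomorphism of graded vector spaces. Hence
$$\sum_j\frac{\dim C_j}{\dim W}\,z^j=\eta(z),$$
and (10) is the assertion. ∎

## 6. Proof of Corollary C

Let $N=k[\Delta]$. Lemma 2.1 gives $s_{n-i}\ge a_{n-i}(N)=\varphi_i$. We show that also $s_{n-i}\ge\tilde\beta_{i-1}$.

By Hochster's formula [St, Chapter II], $H^i_{\mathfrak m}(N)$ vanishes in positive degrees and has dimension $\tilde\beta_{i-1}$ in degree $0$. We claim that, for $j\ge0$ and $0\le r\le n$,
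$$H^j_{\mathfrak m}(N^{(n-r)})_m=0\quad(m>r),\qquad H^j_{\mathfrak m}(N^{(n-r)})_r\cong H^{j+r}_{\mathfrak m}(N)_0.$$

This holds for $r=0$. Assume it for some $r<n$, and put $Q=\overline{N^{(n-r)}}$. The local cohomology of $Q$ vanishes in degrees above $r$. In positive cohomological degree it agrees with that of $N^{(n-r)}$. The exact sequence $0\to Q(-1)\to Q\to N^{(n-r-1)}\to0$ therefore gives
$$H^j_{\mathfrak m}(N^{(n-r-1)})_m\cong H^{j+1}_{\mathfrak m}(N^{(n-r)})_{m-1}\qquad(m\ge r+1).$$
This proves the claim for $r+1$.

Taking $j=0$ and $r=i$ gives $s_{n-i}\ge\tilde\beta_{i-1}$. Now (6) follows from (5), and the vanishing for $i<n-p$ follows from Lemma 2.1.

If $\Delta$ is Buchsbaum, Schenzel's formula [Sc] states that
$$\dim_k(N/\theta N)_j=h_j+\binom dj\sum_{i=1}^{j-1}(-1)^{j-i-1}\tilde\beta_{i-1}\qquad(0\le j\le d),$$
where $(h_0,\dots,h_d)$ is the $h$-vector of $\Delta$. We have $\sum_jh_j=f_{d-1}$ and $\sum_{j=i+1}^d(-1)^{j-i-1}\binom dj=\binom{d-1}i$. So the sum of these dimensions is the left side of (7), and Theorem B(1) applies. ∎

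## 7. Sharpness

**Equality in Theorem A with several codimensions.** Fix $0<d_1<\dots<d_p$ with $p\le n$. By [ES], for each $c\le p$ there is a Cohen–Macaulay module $P_c$ with a pure resolution of type $(0,d_1,\dots,d_c)$. Let $N=\bigoplus_cP_c^{m_c}$ with $m_p>0$. Then $U_c=d_1\cdots d_c/c!$ and $a_c(N)=m_c\,\beta_0(P_c)\,U_c$. So equality holds throughout (4), and the terms can be in any prescribed positive rational proportions.

**An unbounded gain for simplicial complexes.** Let $2\le r\le n-3$. Let the facets of $\Delta$ be the $r$-subsets of $[n]$ containing $1$ and the $(r+1)$-subsets not containing $1$. Then $\kappa=n-r-1$, and there is a minimal nonface of size $r+2$. Hence
$$r+2\le M_1<\dots<M_\kappa\le n,$$
which forces $U_\kappa=\binom n{r+1}$. So (1) gives only the trivial bound $f_r\le\binom n{r+1}$.

Since $\varphi_r=\binom{n-1}{r-1}$ and $U_{n-r}\le\binom nr$, inequality (6) gives
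$$f_r\le\frac{n-r}{n}\binom n{r+1}.$$
The true value is $\frac{n-r-1}{n}\binom n{r+1}$. If $n-r\to\infty$ and $n-r=o(n)$, the new bound is asymptotically exact, while (1) is too large by an unbounded factor.

**Equality in Theorem B.** Let $I$ be any ideal generated in degree $r+1$ with a linear resolution, Cohen–Macaulay or not. Then $M_i=r+i$, and $\eta$ is the Hilbert series of $S_\kappa/\mathfrak m^{r+1}$. The ring $S/(I,\theta)$ surjects onto this algebra, so equality holds in both parts of Theorem B.

Two instances show that (7) is sharp for manifolds with boundary. For the five-vertex Möbius strip, (1) reads $5\le6$, while (7) is the equality $5+1=6$. For two disjoint $(d-1)$-simplices, (1) reads $2\le d+1$, while (7) is the equality $2+(d-1)=d+1$.

I do not know whether Theorem B(2) holds in positive characteristic.
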